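\documentclass[reprint,amsmath,amssymb]{revtex4-1}
\begin{document}
\title{Generating multi-dimensional entangled states of atoms with arbitrarily high fidelity at finite cooperativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a scheme that deterministically prepares a $d$-dimensional maximally entangled state of two atoms coupled alternately to one lossy cavity mode. A fixed pulse sequence is repeated, with no measurement or feedback. Keeping cavity decay and every spontaneous-emission channel of the driven transition, we prove that the infidelity falls exponentially with the number of repetitions, however small the cooperativity $C$ is. An infidelity $\epsilon$ is reached in a time $O(\log^2(1/\epsilon))$, so the error floor of order $1/C$ found in dissipative schemes is absent. The scheme gives entangled qubits and qutrits for $^{87}$Rb, and any dimension $d\le F+1$ for atoms whose upper ground hyperfine level has integer spin $F\ge2$.
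\end{abstract}

\maketitle

\section{Introduction}

Entangled atoms are a basic resource for quantum information, and an optical cavity lets separated atoms interact through a single photon \cite{Pellizzari,Zheng}. States of dimension $d>2$ are of particular interest, since they violate local realism more strongly than qubits do \cite{Kaszlikowski}. Shi \emph{et al.} \cite{Shi} proposed to generate entangled qubits and qutrits by sending two $^{87}$Rb atoms through a cavity in turn, and reported a fidelity above $99.2\%$ with spontaneous emission neglected. When both cavity decay $\kappa$ and atomic decay $\gamma$ are kept, the error of such coherent schemes scales as $C^{-1/2}$, where $C=g^2/\kappa\gamma$ is the cooperativity \cite{Sorensen}. Dissipative preparation improves this to $C^{-1}$ \cite{Kastoryano,Reiter}, and has been developed further for qubits \cite{Busch,Sweke} and for higher dimensions \cite{Shao}. Heralded schemes do better still \cite{Barrett,Borregaard}, for instance with an error exponentially small in $C$ \cite{Ramette}, but they rely on a measurement. To our knowledge, all measurement-free schemes for two atoms in a cavity leave a nonzero error at fixed $C$.

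Here we remove this error floor. We arrange that atom B can be left in its storage levels only together with the exact target state, so that every other decay event produces a recognizable failure. After a failure, B emits a photon that resets atom A for another attempt. After a success neither atom is excited again. Losses then affect the speed of convergence but not the final fidelity.

Several ingredients come from earlier work: an absorbing atom as the witness of a transfer \cite{Lloyd}, storage completed by a spontaneous photon of definite polarization \cite{Kurz}, conversion of decay into detectable errors \cite{Wu}, protection by spacing the occupied Zeeman levels \cite{Jain}, and repetition until success \cite{Hong,Lim}. Vollbrecht \emph{et al.} \cite{Vollbrecht} showed that distillation can run dissipatively, using additional qubits and, in general, a separate classical channel. What is new here is an exact construction, valid also for $d>2$, that uses only the two atoms and the lossy mode itself.

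\section{The fundamental model}\label{model}

Each of the atoms A and B has ground hyperfine levels $F-1$ and $F$, with integer $F\ge2$, and an excited level $F+1$ that decays only to $F$. For the $D_2$ line of $^{87}$Rb, $F=2$. There is no magnetic field. We write $|u_m\rangle$ for the sublevels of $F$, which span the \emph{bright} space $\mathcal B$, and $|e_m\rangle$ for the excited sublevels. For $2\le d\le F+1$ we choose $d$ sublevels $|1\rangle,\dots,|d\rangle$ of $F-1$. They do not couple to the light and span the \emph{dark} space $\mathcal D$. The target is
\begin{equation}
|\Phi\rangle=\frac1{\sqrt d}\sum_{k=1}^d|k\rangle_A|k\rangle_B .
\end{equation}
We also choose $m_1,\dots,m_d\in\{-F,\dots,F\}$ with
\begin{equation}\label{spacing}
|m_j-m_k|\ge2\qquad(j\ne k),
\end{equation}
and call $|r\rangle=|u_{m_1}\rangle$ the ready state. Initially both atoms are in $|r\rangle$ and the cavity is empty.

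Let $D_\ell$ ($\ell=0,\pm1$) be the dipole operators that take $|e_m\rangle$ to $|u_{m-\ell}\rangle$, normalized so that $\sum_\ell D_\ell^\dagger D_\ell$ projects on the excited level. In particular,
\begin{equation}
D_0|e_m\rangle=\sqrt{\beta_m}\,|u_m\rangle,\quad
\beta_m=\frac{(F+1)^2-m^2}{(F+1)(2F+1)} .
\end{equation}
The cavity has one resonant mode $a$, linearly polarized along the quantization axis $z$. In the interaction picture ($\hbar=1$),
\begin{equation}
H=ig\sum_{j=A,B}f_j(t)\big(a^\dagger D_0^j-aD_0^{j\dagger}\big)+H_{\rm loc}(t).
\end{equation}
The switches $f_j\in\{0,1\}$ couple at most one atom at a time. The density matrix obeys the Lindblad equation with jump operators
\begin{equation}\label{jumps}
\sqrt{2\kappa}\,a,\qquad \sqrt{2\gamma}\,D_\ell^A,\qquad \sqrt{2\gamma}\,D_\ell^B .
\end{equation}

The term $H_{\rm loc}$ contains two controls, which address one atom while it is uncoupled. The first is an arbitrary Raman or microwave rotation of the ground states, lasting a time $\tau$ that need not be short. The second is a resonant, circularly polarized laser along $x$. From these we form three operations.

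\emph{Reset.} The laser pumps $\mathcal B$ into the stretched state along $x$. It is switched off, the atom and cavity relax, and a rotation within $\mathcal B$ takes the stretched state to $|r\rangle$. With $\Pi$ the projector on $\mathcal D$, the effect on the atom is
\begin{equation}\label{reset}
\rho\mapsto\Pi\rho\Pi+{\rm Tr}[(1-\Pi)\rho]\,|r\rangle\langle r| .
\end{equation}
For now we let all pumping and relaxation run to completion. Finite durations are treated in Sec.~\ref{discussion}.

\emph{Excitation.} A rotation within $\mathcal B$ takes $|r\rangle$ back to the stretched state, and a laser pulse follows. The two stretched states form a closed two-level system, also under spontaneous emission. The atom therefore either stays in $\mathcal B$ or, with some probability $P>0$, ends in the definite state
\begin{equation}
|\varepsilon\rangle=\sum_m\varepsilon_m|e_m\rangle,\quad
|\varepsilon_m|^2=\frac1{4^{F+1}}\binom{2F+2}{F+1+m}.
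\end{equation}
Coherence between these alternatives can be dropped, since the subsequent laser-free evolution commutes with phase rotations generated by the excitation number and ends with no excitation. An atom in $\mathcal D$ is unaffected.

\emph{Exchange.} The Hamiltonian $\dot\theta(t)\sum_k(|k\rangle\langle u_{m_k}|+{\rm H.c.})$ is applied, with $\theta$ rising from $0$ to $\pi/2$ in the time $\tau$. The resulting unitary $X$ exchanges $|k\rangle$ and $|u_{m_k}\rangle$, up to a common phase.

When an atom is coupled, each pair $|e_m\rangle|0\rangle_C$, $|u_m\rangle|1\rangle_C$ evolves separately between jumps. Its amplitudes obey $\dot y=-\gamma y-g_mz$ and $\dot z=g_my-\kappa z$, with $g_m=g\sqrt{\beta_m}$. Hence
\begin{equation}\label{prop}
\begin{pmatrix}y\\z\end{pmatrix}\mapsto
\begin{pmatrix}c_m^+(t)&-s_m(t)\\ s_m(t)&c_m^-(t)\end{pmatrix}
\begin{pmatrix}y\\z\end{pmatrix},
\end{equation}
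where, with $\nu_m^2=g_m^2-(\kappa-\gamma)^2/4$,
\begin{equation}
\begin{split}
c_m^\pm&=e^{-(\kappa+\gamma)t/2}\Big[\cos\nu_mt\pm\frac{\kappa-\gamma}{2\nu_m}\sin\nu_mt\Big],\\
s_m&=e^{-(\kappa+\gamma)t/2}\,\frac{g_m}{\nu_m}\sin\nu_mt .
\end{split}
\end{equation}
Our only condition on the positive rates $g,\kappa,\gamma$ is
\begin{equation}\label{cond}
\gamma-\kappa<2g_{m_k}\qquad(k<d).
\end{equation}
It holds for every $g$ when $\kappa\ge\gamma$, which can always be arranged by adding cavity loss, so it sets no lower limit on $C$. It ensures that $c^-_{m_k}$ has a positive zero. This is clear if $\nu_{m_k}^2>0$. Otherwise Eq.~\eqref{cond} gives $\kappa>\gamma$, and the zero solves $\tanh|\nu_{m_k}|t=2|\nu_{m_k}|/(\kappa-\gamma)<1$, or is $t=2/(\kappa-\gamma)$ if $\nu_{m_k}=0$. For $k<d$ we call the first zero $T_k$.

One round of the scheme has two stages. The times $\bar t$, $t_k$, $T_d$ and the unit vectors $|\chi_k\rangle\in\mathcal B$ that appear in them are fixed below and are the same in every round.

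In the first stage, B requests a new attempt. We apply $X$ to A and excite B. After a delay $\tau$ we couple B for a time $\bar t$, and after another delay $\tau$ we couple A for a time $\bar t$. We let the system relax, apply $X^{-1}$ to A, and reset both atoms.

In the second stage, A makes the attempt. Let $Y_k$ be a rotation confined to the plane of $|\chi_k\rangle$ and $|k\rangle$, with $Y_k|\chi_k\rangle=|k\rangle$. We excite A once and then run through $d$ time bins. Bin $k$ has four steps.
\begin{enumerate}
\item[(a)] Apply $Y_k^{-1}$ to A. For $k\ge2$, simultaneously rotate B from $|u_{m_{k-1}}\rangle$ to $|u_{m_k}\rangle$, within the plane of these two states.
\item[(b)] Let a time $\bar t$ pass, with A coupled during its last part, of length $t_k\le\bar t$.
\item[(c)] Apply $Y_k$ to A.
\item[(d)] Couple B for a time $T_k$.
\end{enumerate}
Immediately after the last bin we apply $X$ to B, let the system relax, and apply $X^{-1}$ to B. We call this sequence the \emph{gate}. Finally we reset both atoms.

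\section{Generating a two-dimensional entangled state of atoms}\label{two}

We follow one round by expanding the master equation in quantum jumps. This is only a method of calculation, and no jump is observed. We keep $d$ in the notation, because only the derivation of Eq.~\eqref{before} will use $d=2$.

Suppose first that the atoms are in $|\Phi\rangle$. Each atom is in $\mathcal D$ whenever the laser shines on it, so no excitation is created and neither the cavity coupling nor any jump acts. Every $X$ and $Y_k$ is paired with its inverse, and the other rotations act only within $\mathcal B$. Thus $|\Phi\rangle$ is exactly preserved by both stages.

Suppose next that B is in $|r\rangle$. In the first stage nothing connects B to $\mathcal D$, so it returns to $|r\rangle$. If A starts in $|r\rangle$, then $X$ hides it in $\mathcal D$, and it too returns to $|r\rangle$.

If instead A starts in a state $\varrho$ on $\mathcal D$, then $X$ moves it to the levels $|u_{m_k}\rangle$. When A is coupled, the cavity holds a photon with probability $Pe^{-2(\kappa+\gamma)\tau}\eta$, where $\eta=\sum_m|\varepsilon_m|^2s_m(\bar t)^2$. Given this photon, A is excited at the end of the coupling and then decays through $D_{\pm1}$ with probability $\sum_k\varrho_{kk}\,s_{m_k}(\bar t)^2(1-\beta_{m_k})$. By Eq.~\eqref{spacing}, such a decay ends in bright levels that $X^{-1}$ does not touch, and the reset brings A to $|r\rangle$. So A is ready after the first stage with probability at least
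\begin{equation}\label{q}
q=P\eta\,e^{-2(\kappa+\gamma)\tau}\min_k\big[s_{m_k}(\bar t)^2(1-\beta_{m_k})\big].
\end{equation}

We now turn to the second stage, still with B starting in $|r\rangle$. There is at most one excitation. If there is none, or if it is lost by any jump during the bins, B is in $\mathcal B$ when the gate begins. Then $X^{-1}$ undoes $X$, and B is reset to $|r\rangle$. It remains to follow the no-jump evolution of $|\varepsilon\rangle_A|r\rangle_B|0\rangle_C$.

Let $\sum_m\tilde\varepsilon_m|e_m\rangle$ be the excited component of A when its coupling starts in bin $k$. By Eq.~\eqref{prop}, the photon emitted in this bin is accompanied by the state
\begin{equation}\label{chi}
\sum_m s_m(t_k)\,\tilde\varepsilon_m|u_m\rangle_A\equiv w_k|\chi_k\rangle_A .
\end{equation}
This defines $|\chi_k\rangle$ and $w_k$, and we are free to choose the phase of $w_k$. Step (c) turns this state into $w_k|k\rangle_A$.

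In the first bin, B absorbs the photon into $|e_{m_1}\rangle$. No photon amplitude is left, because $c^-_{m_1}(T_1)=0$. The rotation of B that opens the second bin therefore affects only the component in which A is still excited. That component feeds $|2\rangle_A|e_{m_2}\rangle_B$, while the component with $|1\rangle_A$ stays within the pair $m_1$. When the gate begins, the unnormalized state is
\begin{equation}\label{before}
\sum_{k=1}^d w_ky_k\,|k\rangle_A|e_{m_k}\rangle_B|0\rangle_C+|{\rm rest}\rangle ,
\end{equation}
where B is in $\mathcal B$ in $|{\rm rest}\rangle$. Here $y_k$ is the amplitude that a photon present at the end of step (b) of bin $k$ is finally held in $|e_{m_k}\rangle$. It does not depend on $t_1,\dots,t_d$.

We now choose the timing so that, for some $\lambda>0$,
\begin{equation}\label{balance}
w_ky_k\sqrt{\beta_{m_k}}=\lambda\qquad(k=1,\dots,d).
\end{equation}
To see that this is possible, write $y_k=c^+_{m_k}(T_d)y'-s_{m_k}(T_d)z'$, where $(y',z')$ are the amplitudes before the last coupling of B. They are not both zero, since all the propagators are invertible. The analytic functions $c^+_{m_k}$ and $s_{m_k}$ are linearly independent, so all $y_k$ are nonzero except at isolated values of $T_d$. We avoid those values.

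Next take $\bar t$ small enough that $c_m^+(t)>0$ and $s_m(t)>0$ for $0<t\le\bar t$ and $|m|\le F$. This gives $q>0$. It also bounds $|\tilde\varepsilon_0|$ away from zero in every bin, uniformly in the earlier times $t_j$. As $t_k$ runs from $0$ to $\bar t$, the continuous function $|w_k|$ therefore covers a fixed interval $[0,w]$ with $w>0$. For small enough $\lambda$, Eq.~\eqref{balance} can then be solved for $t_1,t_2,\dots$ in turn.

During the gate, a jump of A or of the cavity selects $|{\rm rest}\rangle$, and B is again reset to $|r\rangle$. A jump $D^B_{\pm1}$ puts B in the levels $m_k\pm1$, which the exchange does not touch, with the same result. The only other possibility is a jump $D_0^B$ at a time $t$ after the gate begins. By Eqs.~\eqref{before} and \eqref{balance} it produces
\begin{equation}
\sqrt{2\gamma}\,e^{-\gamma t}\lambda\sum_k|k\rangle_A|u_{m_k}\rangle_B .
\end{equation}
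The remainder of $X$, followed by $X^{-1}$, is a rotation by $-\theta(t)$, where $\theta=\pi/2$ for $t\ge\tau$. It gives
\begin{equation}
\sqrt{2\gamma}\,e^{-\gamma t}\lambda\Big[i\sqrt d\sin\theta\,|\Phi\rangle+\cos\theta\sum_k|k\rangle_A|u_{m_k}\rangle_B\Big].
\end{equation}
The reset \eqref{reset} keeps the first term and returns B to $|r\rangle$ in the second. Hence, \emph{whenever B ends in $\mathcal D$, the atoms are exactly in $|\Phi\rangle$}. For two ready atoms this happens with probability
\begin{equation}\label{p}
p=Pd\lambda^2\!\int_0^\infty\!2\gamma e^{-2\gamma t}\sin^2\theta(t)\,dt\ \ge\ Pd\lambda^2e^{-2\gamma\tau}.
\end{equation}

All trajectories are now accounted for. By induction, the unconditional state after $n$ rounds is
\begin{equation}
\rho_n=\mathcal F_n|\Phi\rangle\langle\Phi|+(1-\mathcal F_n)\,\varrho_n\otimes|r\rangle_B\langle r| ,
\end{equation}
where $\varrho_n$ is a mixture of $|r\rangle$ and a state on $\mathcal D$, and $\mathcal F_n=\langle\Phi|\rho_n|\Phi\rangle$ is the fidelity. Each round preserves the first term and converts at least a fraction $pq$ of the second into it. Since $\mathcal F_0=0$,
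\begin{equation}\label{main}
1-\mathcal F_n\le(1-pq)^n,\qquad pq>0 .
\end{equation}

For explicit values we take $^{87}$Rb with $\kappa=\gamma$. Every single-excitation amplitude is then its lossless value times $e^{-\gamma t}$, and $T_k=\pi/2g_{m_k}$ for $k<d$. We mark lossless values with a hat. The branching ratios are $\beta_0=3/5$, $\beta_{\pm1}=8/15$ and $\beta_{\pm2}=1/3$.

Here $\bar t$ need not be small. For $\bar t=1.8/g_0$ we have $\sin^2g_m\bar t\ge0.948$ for all $|m|\le2$, and these sublevels carry a weight $31/32$ in $|\varepsilon\rangle$. Thus $\hat\eta\ge0.918$, and $|\hat w_k|^2$ can take any value up to $0.948\,(31/32-\sum_{j<k}|\hat w_j|^2)$. In particular, Eq.~\eqref{balance} can be solved with $\sum_k|\hat w_k|^2=0.9$. Equations \eqref{q} and \eqref{p} become
\begin{equation}\label{explicit}
\begin{split}
q&\ge0.87\,P\,e^{-4\gamma(\tau+\bar t)}\min_k(1-\beta_{m_k}),\\
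p&\ge\frac{0.9\,Pd\;e^{-2\gamma T}}{\sum_k(\beta_{m_k}\hat y_k^2)^{-1}},
\end{split}
\end{equation}
where $T=(2d+1)\tau+d\bar t+\sum_kT_k$.

For the qubit we choose $(m_1,m_2)=(1,-1)$ and $T_2=\pi/4g_1$. Then $\hat y_1^2=\hat y_2^2=1/2$, and
\begin{equation}
pq\ge0.097\,P^2\exp(-14\gamma\tau-25.1\,\gamma/g).
\end{equation}

\section{Generating three- and higher-dimensional entangled states of atoms}

We return to general rates and any $d\le F+1$, for which only Eq.~\eqref{before} remains to be shown. The new feature is that an excitation stored in B in an early bin is partly returned to the cavity in later bins. Photons are therefore present while B is being rotated, and we must check that they do not mix different values of $k$.

We claim that the no-jump state after bin $k$ has the form
\begin{equation}\label{induction}
\begin{split}
&|\varepsilon^{(k)}\rangle_A|u_{m_k}\rangle_B|0\rangle_C+\sum_{j\le k}w_j|j\rangle_A\\
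&\quad\times\Big[y_j^{(k)}|e_{m_j}\rangle_B|0\rangle_C+z_j^{(k)}|u_{m_j}\rangle_B|1\rangle_C\Big].
\end{split}
\end{equation}
Here $|\varepsilon^{(k)}\rangle$ lies in the excited level, $z_k^{(k)}=0$ if $k<d$, and the amplitudes in brackets are independent of $t_1,\dots,t_d$. Section~\ref{two} showed this for $k=1$. Assume it for some $k<d$ and consider bin $k+1$.

In step (a), $Y_{k+1}^{-1}$ does nothing, because A is either excited or in a level $|j\rangle$ with $j\le k$. The rotation of B involves only $|u_{m_k}\rangle$ and $|u_{m_{k+1}}\rangle$. It misses the terms $j<k$, and it misses the term $j=k$ because $z_k^{(k)}=0$. It therefore changes only the first term of Eq.~\eqref{induction}.

In step (b) only that first term interacts with the cavity, since A is dark in the others. After step (c) it has produced a new term $e^{-\kappa\tau}w_{k+1}|k+1\rangle_A|u_{m_{k+1}}\rangle_B|1\rangle_C$. During (a)--(c) the older terms merely decay, for the fixed time $2\tau+\bar t$.

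In step (d) each term of the sum evolves within its own pair by Eq.~\eqref{prop}. The photon amplitude of the new term is multiplied by $c^-_{m_{k+1}}(T_{k+1})$, which vanishes if $k+1<d$. This proves the claim.

For $k=d$, Eq.~\eqref{induction} is Eq.~\eqref{before} with $y_j=y_j^{(d)}$. The rest of Sec.~\ref{two} applies unchanged, and we arrive at our main result: \emph{for every $2\le d\le F+1$, every finite $\tau$, and all positive $g,\kappa,\gamma$ obeying Eq.~\eqref{cond}, there is a fixed round whose repetition prepares $|\Phi\rangle$ with the error bound \eqref{main}.} This covers $d\le3$ for $^{87}$Rb, $d\le4$ for $^{85}$Rb and $d\le5$ for $^{133}$Cs. Letting $\lambda$ depend on $k$ in Eq.~\eqref{balance} gives any other set of nonzero Schmidt coefficients in the same way.

For the $^{87}$Rb qutrit with $\kappa=\gamma$ we choose $(m_1,m_2,m_3)=(0,2,-2)$ and $T_3=\pi/4g_2$. Then $\hat y_2^2=\hat y_3^2=1/2$ and
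\begin{equation}
\hat y_1^2=\cos^2[g_0(T_2+T_3)]=\cos^2\frac{9\pi}{4\sqrt5}>0.999 .
\end{equation}
Equation \eqref{explicit} gives $p\ge0.197Pe^{-2\gamma T}$ with $T<7\tau+13.09/g$, and $q\ge0.348Pe^{-4\gamma(\tau+\bar t)}$ with $\bar t<2.324/g$. Therefore
\begin{equation}\label{qutrit}
pq\ge0.068\,P^2\exp(-18\gamma\tau-35.5\,\gamma/g).
\end{equation}

\section{Discussion and conclusion}\label{discussion}

We first remove the assumption of complete relaxation. Let each pumping or relaxation interval last a time $t_w$. On the states of the ideal sequence, which contain at most one photon, the evolution in such an interval is a finite-dimensional semigroup that converges, and it therefore converges exponentially. Replace the ideal intervals by finite ones one at a time, starting from the last. Since quantum channels do not increase the trace distance, the errors at most add, and
\begin{equation}
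1-\mathcal F_n\le(1-pq)^n+nKe^{-\Gamma t_w},
\end{equation}
with constants $K,\Gamma>0$ independent of $n$ and $t_w$. Taking $n=\lceil\ln(2/\epsilon)/pq\rceil$ and $t_w=\Gamma^{-1}\ln(2nK/\epsilon)$ gives an infidelity of at most $\epsilon$. The total time is $O(\log^2(1/\epsilon))$, and neither the cavity parameters nor the control strengths depend on $\epsilon$.

Reference \cite{Shi} used $(g,\kappa,\gamma)/2\pi=(750,2.6,3.5)$ MHz. For comparison we raise $\kappa/2\pi$ to $3.5$ MHz and take $P=0.9$ and $\gamma\tau=0.02$, that is, $\tau\approx0.9$ ns. Equation \eqref{qutrit} then gives $pq>0.032$. With spontaneous emission included, the qutrit infidelity \eqref{main} is below $6\times10^{-3}$ after 160 rounds and below $10^{-6}$ after 440 rounds, whereas $1/C\approx2\times10^{-5}$. This comparison is formal, since both works omit the other excited hyperfine levels, which matter at so large a coupling. For $g=10\kappa=10\gamma$, where $1/C=10^{-2}$, the same bound gives $pq>1.1\times10^{-3}$, and $1.3\times10^4$ rounds bring the infidelity below $10^{-6}$. We have not optimized these rates.

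The gain is paid for in time and in control. The scheme needs individually addressed atoms, a switchable coupling and calibrated pulses. Slow rotations do not change the limiting fidelity, but they reduce the bound on $pq$ exponentially in $\tau$. The scheme also does not stabilize its target as steady-state schemes do, because every state in $\mathcal D\otimes\mathcal D$ is left unchanged.

Our result concerns the losses \eqref{jumps}, which are the ones that define the cooperativity. Off-resonant hyperfine levels, a second polarization mode, stray fields and pulse errors lie outside the model. If they alter the output of each round by at most $\delta$ in trace distance, they add at most $n\delta$ to the infidelity. In an experiment they, rather than $C$, would set the final accuracy.

In summary, we have shown that cavity decay and spontaneous emission impose no floor on the error of deterministic, measurement-free entanglement of two atoms in a cavity. With ideal single-atom control, a fixed pulse sequence prepares maximally entangled qubits, qutrits and higher-dimensional states with an error that decreases exponentially in the number of rounds, at arbitrarily small cooperativity.

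\begin{thebibliography}{99}
\bibitem{Pellizzari} T. Pellizzari, S. A. Gardiner, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{75}, 3788 (1995).
\bibitem{Zheng} S.-B. Zheng and G.-C. Guo, Phys. Rev. Lett. \textbf{85}, 2392 (2000).
\bibitem{Kaszlikowski} D. Kaszlikowski \emph{et al.}, Phys. Rev. Lett. \textbf{85}, 4418 (2000).
\bibitem{Shi} P. Shi, L.-B. Chen, W.-D. Li, C.-N. Ren, C.-H. Zheng, and Y.-J. Gu, arXiv:1209.5493.
\bibitem{Sorensen} A. S. S{\o}rensen and K. M{\o}lmer, Phys. Rev. Lett. \textbf{91}, 097905 (2003).
\bibitem{Kastoryano} M. J. Kastoryano, F. Reiter, and A. S. S{\o}rensen, Phys. Rev. Lett. \textbf{106}, 090502 (2011).
\bibitem{Reiter} F. Reiter, M. J. Kastoryano, and A. S. S{\o}rensen, New J. Phys. \textbf{14}, 053022 (2012).
\bibitem{Busch} J. Busch \emph{et al.}, Phys. Rev. A \textbf{84}, 022316 (2011).
\bibitem{Sweke} R. Sweke, I. Sinayskiy, and F. Petruccione, arXiv:1402.0529.
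\bibitem{Shao} X.-Q. Shao, T.-Y. Zheng, C. H. Oh, and S. Zhang, arXiv:1312.0188.
\bibitem{Barrett} S. D. Barrett and P. Kok, Phys. Rev. A \textbf{71}, 060310(R) (2005).
\bibitem{Borregaard} J. Borregaard, P. K\'om\'ar, E. M. Kessler, A. S. S{\o}rensen, and M. D. Lukin, Phys. Rev. Lett. \textbf{114}, 110502 (2015).
\bibitem{Ramette} J. Ramette, J. Sinclair, and V. Vuleti\'c, arXiv:2401.11407.
\bibitem{Lloyd} S. Lloyd, M. S. Shahriar, J. H. Shapiro, and P. R. Hemmer, Phys. Rev. Lett. \textbf{87}, 167903 (2001).
\bibitem{Kurz} C. Kurz \emph{et al.}, Nat. Commun. \textbf{5}, 5527 (2014).
\bibitem{Wu} Y. Wu, S. Kolkowitz, S. Puri, and J. D. Thompson, Nat. Commun. \textbf{13}, 4657 (2022).
\bibitem{Jain} S. P. Jain, E. R. Hudson, W. C. Campbell, and V. V. Albert, Phys. Rev. Lett. \textbf{133}, 260601 (2024).
\bibitem{Hong} J. Hong and H.-W. Lee, Phys. Rev. Lett. \textbf{89}, 237901 (2002).
\bibitem{Lim} Y. L. Lim, A. Beige, and L. C. Kwek, Phys. Rev. Lett. \textbf{95}, 030505 (2005).
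\bibitem{Vollbrecht} K. G. H. Vollbrecht, C. A. Muschik, and J. I. Cirac, Phys. Rev. Lett. \textbf{107}, 120502 (2011).
\end{thebibliography}

\end{document}
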